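# A short proof of localised $L_3$ blow-up for the Navier-Stokes equations with curved boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Albritton and Barker proved that the $L_3$ norm of a boundary suitable weak solution tends to infinity in each ball about a singular point, which may lie on a curved $C^2$ boundary. We give a simpler proof. The earlier argument finds an annulus on which the solution is bounded and cuts off there, so that the errors are subcritical. We observe that the energy class alone makes the errors of a fixed cut-off critical, and that this suffices. The method also gives the weak $L_3$ form of the theorem.

*Keywords:* Navier-Stokes equations, boundary regularity, critical norms, Liouville theorems

**Contents.** 1. Introduction. 2. Splitting procedure. 3. Local blow-up of the $L_3$ norm. 4. The weak $L_3$ norm. Appendix A. Estimates for the Stokes system. Appendix B. Regularity and uniqueness theorems.

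## 1. Introduction

We study solutions of
$$\partial_t v-\Delta v+v\cdot\nabla v+\nabla q=0,\qquad \operatorname{div}v=0 \tag{1.1}$$
near a singular point, which is allowed to lie on a curved no-slip boundary. Escauriaza, Seregin and Šverák [8] showed that a suitable weak solution is regular if its $L_3$ norm stays bounded in time. They magnify a supposed singularity and prove, by backward uniqueness, that the limit is zero. Seregin [18] extended the result to flat boundaries, and Mikhailov and Shilkin [14] to curved ones.

A bound along a single sequence of times gives much less information. Seregin [19] showed that it is still enough in $\mathbb R^3$, and Barker and Seregin [4] did so in the half-space. Both arguments use the norm over the whole domain. The local statement is the main theorem of Albritton and Barker [1].

**Theorem 1.1.** *Let $\Omega\subset\mathbb R^3$ be a bounded $C^2$ domain, $\Gamma\subset\partial\Omega$ relatively open, and $x^*\in\Omega\cup\Gamma$. Let $v$ be a boundary suitable weak solution in $\Omega\times]0,T^*[$ vanishing on $\Gamma$, with*
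$$v\in L_\infty(\Omega\times]0,t[)\quad\text{for all }0<t<T^*. \tag{1.2}$$
*If $(x^*,T^*)$ is a singular point, then for every $R>0$,*
$$\lim_{t\uparrow T^*}\|v(\cdot,t)\|_{L_3(\Omega\cap B(x^*,R))}=\infty. \tag{1.3}$$

The proof in [1] makes the problem global by a method of Neustupa and Penel [15]. Boundary partial regularity supplies an annulus on which $v$ is bounded up to time $T^*$. There the solution is bootstrapped and cut off, which yields a Navier-Stokes solution with a subcritical force. The proof continues with a Calderón splitting, a four-part maximal regularity estimate, a flattening of the boundary, and an iteration showing that singularities of the flattened equations persist in the limit. Later quantitative work in the interior also starts from this truncation [2]; see also [3]. It is natural to ask:

> **Q.** Can one localise without first finding a region in which $v$ is regular?

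We show that one can. Suppose that the local $L_3$ norm is bounded at times $t_k\uparrow T^*$, and let $r^2\sim T^*-t_k$. To magnify at scale $r$, we need an energy bound of size $r$. We subtract from $v$ a Stokes flow $a$ that agrees with it near $x^*$ at time $t_k$. We then test the equation for $w=v-a$, whose pressure we call $P$, against $\varphi^2w$ for a fixed cut-off $\varphi$. The main error is $F\cdot\varphi w$, where
$$F=2P\nabla\varphi+(v\cdot\nabla\varphi)v.$$
The energy class puts $F$ in $L_{9/5,3/2}$, which is a scale-invariant space for forces. Such an error costs only $r\|F\|_{9/5,3/2}^2$ in energy. The supercritical term $(\varphi^2-\varphi)v\cdot\nabla v$, which is the reason for the annulus in [1], does not arise, because no truncated field has to solve (1.1).

The rest of the argument is also shorter. One linear estimate for the pressure (Lemma A.1), used at scale $1$ and again at scale $r$, replaces both the four-part estimate and the iteration. Extension by zero replaces the flattening. We use no lemma of [1]. The results we quote are stated in the appendices, and [1] relies on results of each of these kinds too.

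Several ideas are borrowed. The blow-up scheme and the Liouville argument come from [8, 19, 4]. Subtracting the linear flow is as in [6, 21], and the pressure splitting in Lemma A.1 is Seregin's [17]. Kang, Miura and Tsai [13] propagate scale-invariant local energy bounds in the interior by another method. Our contribution is the localised estimate in Proposition 2.2 and the route that it opens.

In Section 4, a short addition gives the stronger version [1, Theorem 3.1].

**Theorem 1.2.** *Given $\Omega$ and $M>0$, there is $\varepsilon>0$ with the following property. Let $\Gamma$, $x^*$ and $v$ be as in Theorem 1.1, with (1.2). Suppose that, for some $R>0$ and $t_k\uparrow T^*$,*
$$\sup_k\|v(\cdot,t_k)\|_{L_3^{\rm weak}(\Omega\cap B(x^*,R))}\le M,\qquad \lim_{\rho\downarrow0}\|v(\cdot,T^*)\|_{L_3^{\rm weak}(\Omega\cap B(x^*,\rho))}\le\varepsilon .$$
*Then $(x^*,T^*)$ is a regular point.*

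The distance condition imposed at time $T^*$ in [1] implies ours, up to an absolute factor in $\varepsilon$. The theorem on ancient solutions in [1] is a separate result, which we do not discuss.

### Notation

We write $B(\rho)=B(0,\rho)$, $\Omega_\rho=\Omega\cap B(\rho)$ and $Q(\rho)=\Omega_\rho\times]-\rho^2,0[$. The mean of $f$ over $U$ is $[f]_U$. The space $L_{s,l}$, with norm $\|\cdot\|_{s,l}$, has exponent $s$ in space and $l$ in time, and $\|\cdot\|_s$ is a spatial norm. Membership of $W^{1,0}_{s,l}$ means $f,\nabla f\in L_{s,l}$, and $W^{2,1}_{s,l}$ requires also $\nabla^2f,\partial_tf\in L_{s,l}$.

The energy norm is $|f|_E=\|f\|_{2,\infty}+\|\nabla f\|_{2,2}$. If $f$ has zero trace, then
$$\|f\|_{s,l}\le C|f|_E\qquad\text{for }\tfrac3s+\tfrac2l=\tfrac32,\quad 2\le s\le6, \tag{1.4}$$
with $C$ absolute. On a fixed Lipschitz cylinder no trace condition is needed. We do not relabel subsequences.

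## 2. Splitting procedure

We use the class of solutions of [1].

**Definition 2.1.** A pair $(v,q)$ is a *boundary suitable weak solution* in $\Omega\times]0,T^*[$ vanishing on $\Gamma$ if the following hold.

1. $|v|_E<\infty$ and $q\in L_{3/2}$ on $\Omega'\times]t,T^*[$, whenever $\overline{\Omega'}\subset\Omega\cup\Gamma$ and $t>0$. Moreover, $v$ has zero trace on $\Gamma$.
2. The equations (1.1) hold in the sense of distributions.
3. For non-negative $\psi\in C_0^\infty((\Omega\cup\Gamma)\times]0,T^*])$ and almost every $t$,
$$\int_\Omega\psi|v|^2(\cdot,t)+2\int_0^t\!\!\int_\Omega\psi|\nabla v|^2\le\int_0^t\!\!\int_\Omega|v|^2(\partial_t+\Delta)\psi+(|v|^2+2q)\,v\cdot\nabla\psi. \tag{2.1}$$

When $\Gamma=\emptyset$ we say *suitable weak solution*. A point is *regular* if $v$ is essentially bounded in some backward parabolic neighbourhood of it, and *singular* otherwise.

Fix a small absolute constant $\mu>0$. We call $\Omega$ *normalised* if either $B(10)\subset\Omega$, or
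$$\Omega_{10}=\{x\in B(10):x_3>h(x')\},\qquad h(0)=0,\quad\nabla h(0)=0,\quad|\nabla^2h|\le\mu.$$
Then $\Omega/r$ is normalised for all $r\le1$. The sets $\Omega_\rho/\rho$ with $\rho\le8$ are uniformly Lipschitz, so they obey Sobolev and Poincaré inequalities with absolute constants.

By the symmetries of (1.1), we may assume that $(x^*,T^*)=(0,0)$, $R\ge10$, $\Omega$ is normalised, $\partial\Omega\cap B(10)\subset\Gamma$, and $v$ is defined for $-100<t<0$. By (1.4), $v\cdot\nabla v\in L_{9/8,3/2}(Q(8))$. The local estimate (A.3) therefore gives
$$v\in W^{2,1}_{9/8,3/2}(Q(4)),\qquad q\in W^{1,0}_{9/8,3/2}(Q(4)). \tag{2.2}$$
In particular, $v\in C([-1,0];L_{9/8}(\Omega_4))$.

Fix $\varphi\in C_0^\infty(B(2))$ with $0\le\varphi\le1$ and $\varphi=1$ on $B(1)$. Given $t_k\uparrow0$, we write
$$t_k=-5r^2,\qquad I=]t_k,0[,$$
and usually omit the index $k$.

**Proposition 2.2 (Splitting).** *Suppose that $\sup_k\|v(\cdot,t_k)\|_{L_3(\Omega_3)}<\infty$. There is a constant $K$ such that, for all large $k$,*
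$$(v,q)=(a,\pi)+(w,P)\quad\text{in }\Omega_2\times I.$$
*Here $a$ and $w$ are solenoidal and vanish on $\partial\Omega$, the pair $(a,\pi)$ solves the homogeneous Stokes system, and on $\Omega\times I$,*
$$\|w\|_{9/8,3/2}+\|P\|_{9/8,3/2}\le1, \tag{2.3}$$
$$r^{1/4}\|a\|_4+r\|a\|_\infty+r^{5/4}\|\nabla a\|_4+r^{9/4}\|\nabla\pi\|_4\le K\quad\text{for }t\ge-4r^2, \tag{2.4}$$
$$|\varphi w|_E\le Kr^{1/2}. \tag{2.5}$$

*Proof.* Constants in this proof may depend on $v$, but not on $k$.

**Step 1: A solenoidal extension.** Take $\zeta\in C_0^\infty(B(3))$ equal to $1$ near $\overline{B(2)}$. Let $\mathcal B$ be Bogovskii's operator on the Lipschitz domain $D=\Omega_3\setminus\overline{B(2)}$. The function $\nabla\zeta\cdot v=\operatorname{div}(\zeta v)$ has zero trace and zero mean in $D$. Set
$$V=\zeta v-\mathcal B(\nabla\zeta\cdot v),\qquad G=\partial_tV-\Delta V+\nabla(\zeta q).$$
Then $V$ is solenoidal, vanishes on $\partial\Omega$, and equals $v$ in $\Omega_2$. The operator $\mathcal B$ acts only in $x$ and gains one derivative. Hence $|V|_E<\infty$ and $V\in W^{2,1}_{9/8,3/2}$ on $\Omega\times]-1,0[$, and
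$$\|V(\cdot,t)\|_s\le C_s\|v(\cdot,t)\|_{L_s(\Omega_3)},\qquad 1<s<\infty.$$
We need only two facts about $G$: it belongs to $L_{9/8,3/2}(\Omega\times]-1,0[)$, and it equals $-v\cdot\nabla v$ in $\Omega_2$.

**Step 2: Definition of the splitting.** Let $(w,P)$ solve the Stokes problem in $\Omega\times I$ with force $G$, zero initial and boundary data, and $[P]_\Omega=0$. Since $|I|\to0$, maximal regularity (A.1) and Sobolev's inequality give
$$\|w\|_{9/8,3/2}+\|P\|_{9/5,3/2}\le C\|G\|_{L_{9/8,3/2}(\Omega\times I)}\to0. \tag{2.6}$$
This proves (2.3).

The pair $(a,\pi)=(V-w,\zeta q-P)$ solves the homogeneous problem. Thus $a(\cdot,t)=S(t-t_k)V(\cdot,t_k)$, where $S$ is the Stokes semigroup. The energy equality for $a$ shows that $|a|_E+|w|_E\le C$.

By hypothesis, $V(\cdot,t_k)$ is bounded in $L_3$. The semigroup estimates (A.2) and (A.2′) then give (2.4), as well as
$$\int_I\|a\|_4^4\,dt\le C\int_I(t-t_k)^{-1/2}dt\le Cr,\qquad\int_I\|a\|_5^5\,dt\le C. \tag{2.7}$$

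**Step 3: The energy estimate.** In $\Omega_2\times I$ we have
$$\partial_tw-\Delta w+\nabla P=-v\cdot\nabla v,$$
and every term lies in $L_{9/8,3/2}$. On $]t_k,t'[$ with $t'<0$, hypothesis (1.2) and (A.2) put $V$, $a$, and hence $w$ in $L_{9,\infty}$. We may therefore multiply by $\varphi^2w$ and integrate by parts.

Write $W=\varphi w$, so that $\varphi v=\varphi a+W$. Since $\int(v\cdot\nabla W)\cdot W=0$,
$$-\int(v\cdot\nabla v)\cdot\varphi W=\int(v\cdot\nabla\varphi)\,v\cdot W+\int(\varphi v\cdot\nabla W)\cdot a.$$
Consequently, with $F=2P\nabla\varphi+(v\cdot\nabla\varphi)v$,
$$\frac12\frac d{dt}\|W\|_2^2+\|\nabla W\|_2^2=\int|\nabla\varphi|^2|w|^2+\int F\cdot W+\int(\varphi v\cdot\nabla W)\cdot a. \tag{2.8}$$

The first term on the right has time integral at most $Cr^2$.

For the second, (2.6) and $V\in L_{18/5,3}$ show that $\|F\|_{9/5,3/2}\to0$ on $\Omega\times I$. Hölder's inequality and (1.4) give the key estimate
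$$\int_I\!\int|F||W|\le\|F\|_{9/5,3/2}\,|I|^{1/4}\,\|W\|_{9/4,12}=o(1)\,r^{1/2}|W|_E. \tag{2.9}$$

For the third, use $|\varphi v|\le|a|+|W|$ and $\|W\|_{10/3}\le C\|W\|_2^{2/5}\|\nabla W\|_2^{3/5}$. The term is at most
$$\big(\|a\|_4^2+\|a\|_5\|W\|_{10/3}\big)\|\nabla W\|_2\le\tfrac12\|\nabla W\|_2^2+C\|a\|_4^4+C\|a\|_5^5\|W\|_2^2.$$

Since $W(\cdot,t_k)=0$, Gronwall's lemma and (2.7) yield
$$|W|_E^2\le Cr+o(1)\,r^{1/2}|W|_E.$$
As $|W|_E$ is finite, (2.5) follows. ∎

## 3. Local blow-up of the $L_3$ norm

We now prove Theorem 1.1. If (1.3) fails for some $R$, then after normalising there are times $t_k\uparrow0$ to which Proposition 2.2 applies. We show that the origin is regular.

### 3.1. A priori estimates for the rescaled solution

In this subsection, $C$ depends only on $K$ and on the shape of $\Omega$.

**Step 1: The pressure.** Choose a smooth $\chi(t)\in[0,1]$ with $\chi=0$ for $t\le-4r^2$, $\chi=1$ for $t\ge-3r^2$, and $|\chi'|\le2r^{-2}$. Extended by zero to earlier times, $(\chi w,\chi P)$ solves the Stokes system in $Q(1)$ with force $f_1+f_2$, where
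$$f_1=-\chi\,w\cdot\nabla w,\qquad f_2=\chi'w-\chi\,(a\cdot\nabla w+v\cdot\nabla a).$$
We estimate these on $\Omega_1\times]-4r^2,0[$, where $w=\varphi w$. By (1.4), (2.4) and (2.5),
$$\|f_1\|_{9/8,3/2}\le\|w\|_{18/7,6}\|\nabla w\|_{2,2}\le Cr,$$
$$\|v\|_{4,2}\le\|a\|_{4,2}+Cr^{1/4}\|w\|_{4,8/3}\le Cr^{3/4},$$
$$\|f_2\|_{2,2}\le Cr^{-1}\|w\|_{2,\infty}+Cr^{-1}\|\nabla w\|_{2,2}+Cr^{-5/4}\|v\|_{4,2}\le Cr^{-1/2}.$$
Hölder's inequality in time gives $\|f_2\|_{2,3/2}\le Cr^{-1/6}$.

Apply Lemma A.1, using (2.3) for the lower-order terms, and set $g_3=\nabla\pi$. On $\Omega_{1/8}\times]-3r^2,0[$ we obtain $\nabla q=g_1+g_2+g_3$, with
$$\|g_1\|_{9/8,3/2}\le Cr,\qquad\|g_2\|_{2,3/2}\le Cr^{-1/6},\qquad\|g_3\|_{4,3/2}\le Cr^{-11/12}. \tag{3.1}$$

**Step 2: Rescaling.** Let $\Omega^k=\Omega/r$ and
$$u_k(x,t)=r\,v(rx,r^2t),\qquad p_k(x,t)=r^2q(rx,r^2t).$$
Rescale $a$ and $w$ in the same way as $v$. The $L_{m,3/2}$ norm of a pressure gradient is multiplied by $r^{5/3-3/m}$. Hence (2.4), (2.5) and (3.1) become uniform bounds on $(\Omega^k\cap B(\frac1{8r}))\times]-3,0[$:
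$$u_k=a_k+w_k,\qquad\|a_k\|_{4,\infty}+\|\nabla a_k\|_{4,\infty}+|w_k|_E+\|w_k\|_{10/3,10/3}\le C, \tag{3.2}$$
$$\nabla p_k\ \text{ is bounded in }\ L_{9/8,3/2}+L_{2,3/2}+L_{4,3/2}. \tag{3.3}$$

The domains $\Omega^k$ converge locally to $H=\mathbb R^3$ in the interior case, and to $H=\mathbb R^3_+$ in the boundary case.

By (2.2) and Fatou's lemma, $v(\cdot,0)\in L_3(\Omega_3)$. For each $L$, the norm $\|u_k(\cdot,0)\|_{L_3(\Omega^k\cap B(L))}=\|v(\cdot,0)\|_{L_3(\Omega_{Lr})}$ therefore tends to zero. In particular,
$$u_k(\cdot,0)\to0\quad\text{in }\mathcal D'(H). \tag{3.4}$$

### 3.2. Conclusion

From here on, the only bounds we use are (3.2)–(3.4).

**Step 3: Passage to the limit.** Extend $u_k$ by zero outside $\Omega^k$, and subtract from $p_k$ its mean over $\Omega^k\cap B(1)$. Fix $L$ and let $k$ be large. By (3.2) and the no-slip condition, $u_k$ is bounded in the energy norm and in $L_{10/3}$ on $B(L)\times]-3,0[$. By (3.3) and the Sobolev-Poincaré inequality, $p_k$ is bounded in $L_{3/2}((\Omega^k\cap B(L))\times]-3,0[)$.

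For each ball $U\Subset H$, the equation bounds $\partial_tu_k$ in $L_{3/2}(-3,0;W^{-1}_{3/2}(U))$. By the Aubin-Lions lemma, a subsequence converges almost everywhere in $H\times]-3,0[$, and in $\mathcal D'(H)$ uniformly in $t\in[-3,0]$. On compact subsets of $\mathbb R^3\setminus\overline H$, the $u_k$ eventually vanish. The $L_{10/3}$ bound then gives
$$u_k\to u\quad\text{in }L_3(B(L)\times]-3,0[)\ \text{ for every }L. \tag{3.5}$$

We may also assume that $p_k\rightharpoonup p$ in $L_{3/2}(U\times]-3,0[)$ for each such $U$. These convergences preserve (1.1), and (2.1) for test functions supported in $H$. So $(u,p)$ is a suitable weak solution in $H\times]-3,0[$. By weak compactness in (3.2) and (3.3), and by (3.4), it satisfies the hypotheses of the next lemma.

**Step 4: The limit vanishes.**

**Lemma 3.1 (Liouville theorem).** *Let $(u,p)$ be a suitable weak solution in $H\times]-3,0[$, where $H=\mathbb R^3$ or $\mathbb R^3_+$. Suppose that*
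$$u\in L_{10/3}+L_4,\qquad\nabla p\in L_{9/8,3/2}+L_{2,3/2}+L_{4,3/2},\qquad u(\cdot,0)=0,$$
*and that the zero extension of $u$ belongs to $L_2(-3,0;W^1_{2,\rm loc}(\mathbb R^3))$. Then $u=0$ in $H\times]-2,0[$.*

*Proof.* By Poincaré's inequality and dominated convergence,
$$\int_{-3}^0\int_{B(x,1)}|u|^3+|p-[p]_{B(x,1)}|^{3/2}\to0\quad\text{as }x_3\to\infty,$$
uniformly in $x'$. By Theorem B.1, there is $L>0$ such that $\nabla^ju$, $j\le3$, are bounded and continuous on $\{x_3\ge L\}\times[-2,0]$. There the vorticity $\omega=\operatorname{curl}u$ satisfies
$$|\partial_t\omega-\Delta\omega|\le c(|\omega|+|\nabla\omega|) \tag{3.6}$$
and $\omega(\cdot,0)=0$. Backward uniqueness, Theorem B.3(a), gives $\omega=0$ in $\{x_3>L\}\times]-2,0[$.

By Theorem B.2, for almost every $t_0\in]-2,0[$ the spatial derivatives of $u$ are bounded near each point of $H\times\{t_0\}$. Fix such a $t_0$, and let $U\Subset H$ be a ball with centre in $\{x_3>L\}$. By compactness, (3.6) holds in $U\times]t_0-\delta,t_0[$ for some $\delta$ and $c$. Also $\omega$ vanishes near the centre of $U$. Unique continuation, Theorem B.3(b), gives $\omega(\cdot,t_0)=0$ in $U$. Such balls cover $H$.

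Thus, for almost every $t_0$, the zero extension of $u(\cdot,t_0)$ is a $W^1_{2,\rm loc}(\mathbb R^3)$ field with zero curl and zero divergence. It is harmonic in $\mathbb R^3$ and belongs to $L_{10/3}+L_4$, so it vanishes. ∎

**Step 5: Regularity.** Let $Q^k(\rho)=(\Omega^k\cap B(\rho))\times]-\rho^2,0[$. By (3.5) and Lemma 3.1, $u_k\to0$ in $L_3(B(2)\times]-2,0[)$. Since $p_k$ is locally bounded in $L_{3/2}$, the local energy inequality (2.1) gives $\|\nabla u_k\|_{L_2(Q^k(1))}\to0$. Hence, on $Q^k(1)$,
$$\|u_k\cdot\nabla u_k\|_{9/8,3/2}\le\|u_k\|_{18/7,6}\|\nabla u_k\|_{2,2}\to0.$$

Apply Lemma A.1 in $\Omega^k$, with $f_1=-u_k\cdot\nabla u_k$ and $f_2=0$. On $Q^k(1/8)$ we get
$$\nabla p_k=g_1+g_2,\qquad\|g_1\|_{9/8,3/2}\to0,\qquad\|g_2\|_{2,3/2}\le C.$$
For $\theta\le1/8$, put $U=\Omega^k\cap B(\theta)$. At almost every time,
$$\|p_k-[p_k]_U\|_{L_{3/2}(U)}\le C\|\nabla p_k\|_{L_1(U)}\le C\theta^{1/3}\|g_1\|_{9/8}+C\theta^{3/2}\|g_2\|_2.$$
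It follows that
$$\limsup_{k\to\infty}\frac1{\theta^2}\int_{Q^k(\theta)}|u_k|^3+|p_k-[p_k]_U|^{3/2}\le C\theta^{1/4},$$
with $C$ independent of $\theta$. Choose $\theta$ so that $C\theta^{1/4}<\varepsilon_*$, and then take $k$ large. By Theorem B.1, the origin is a regular point of $u_k$, and therefore of $v$. This proves Theorem 1.1. ∎

## 4. The weak $L_3$ norm

This section proves Theorem 1.2 and is not needed for Theorem 1.1. Here $K$ denotes constants that depend only on $M$ and the shape of $\Omega$. The threshold for "large $k$" may depend on $v$.

**Step 1: Proposition 2.2 holds with such a $K$.** Define $a$ and $w$ as before. The proofs of (2.3) and (2.6) are unchanged. Following Calderón [6], write $V(\cdot,t_k)=b_1+b_2$, where
$$b_2=\mathbb P\big(\zeta v\,\mathbf 1_{\{|v|>1/r\}}\big)(\cdot,t_k)$$
and $\mathbb P$ is the Helmholtz projection. The term $\mathcal B(\nabla\zeta\cdot v)(\cdot,t_k)$ is bounded in $W^1_2\subset L_4$, independently of $k$. So the weak $L_3$ bound gives, for large $k$,
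$$\|b_1\|_4\le Kr^{-1/4},\qquad\|b_2\|_2\le Kr^{1/2}.$$
Let $(a_i,\pi_i)$ be the Stokes flow starting from $b_i$ at time $t_k$, with $[\pi_2]_\Omega=0$. Then (A.2) gives (2.4), and
$$\int_I\|a_1\|_4^4\,dt\le Kr,\qquad\int_I\|a_1\|_\infty^2\,dt\le K,\qquad|\varphi a_2|_E\le Kr^{1/2}. \tag{4.1}$$

We also need a bound for $\pi_2$ of a known type; compare [16]. Given $g\in L_2(\Omega)$ with zero mean, solve $\Delta\psi=g$ with $\partial_n\psi=0$ and $\|\nabla\psi\|_{W^1_2}\le C\|g\|_2$. Since $\partial_ta_2$ is orthogonal to gradients,
$$\int_\Omega\pi_2\,g=-\int_\Omega\Delta a_2\cdot\nabla\psi=\int_{\partial\Omega}(n\times\operatorname{curl}a_2)\cdot\nabla\psi.$$
The trace inequality and (A.2) give
$$\|\pi_2\|_2\le C\|\nabla a_2\|_2^{1/2}\|\nabla a_2\|_{W^1_2}^{1/2}\le C(t-t_k)^{-3/4}\|b_2\|_2.$$
Hence $\|\pi_2\|_{2,1}\le Cr$, with $C$ independent of $k$.

Now use (2.8) with $(a_1,\,w+a_2,\,P+\pi_2)$ in place of $(a,w,P)$, so that $W=\varphi(w+a_2)$. The identity is justified as before, since $b_1,b_2\in L_9$. There are three changes.

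- The initial energy is $\|\varphi b_2\|_2^2\le Kr$.
- The pressure $\pi_2$ contributes at most $C\|\pi_2\|_{2,1}|W|_E=o(1)\,r^{1/2}|W|_E$.
- The last term is at most $\frac12\|\nabla W\|_2^2+C\|a_1\|_4^4+C\|a_1\|_\infty^2\|W\|_2^2$, with $C$ absolute.

By (4.1) and Gronwall's lemma, $|W|_E\le Kr^{1/2}$ for large $k$. Subtracting $\varphi a_2$ gives (2.5).

**Step 2: Choice of $\varepsilon$.** Suppose that no $\varepsilon$ works. For each $n$, take a singular solution $v^n$ satisfying the hypotheses with $\varepsilon=1/n$, and normalise it. We may assume that the singular points are all interior or all on the boundary. Choose $k=k(n)$ so large that Step 1 applies, $r<1/n$, and
$$\|v^n(\cdot,0)\|_{L_3^{\rm weak}(\Omega_{nr})}\le2/n.$$
Rescale $v^n$ by this $r$. The resulting domains converge to $H$. By Section 3.1, the rescaled solutions satisfy (3.2) and (3.3) uniformly in $n$. The last display gives (3.4). By Section 3.2, some $v^n$ is regular at the origin, which is a contradiction. ∎

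## Appendix A. Estimates for the Stokes system

Throughout, $1<s,l<\infty$.

**Bogovskii's operator** [10, Theorem III.3.3]. On a bounded Lipschitz domain $D$ there is a linear operator $\mathcal B$, defined on functions of zero mean, with $\operatorname{div}\mathcal Bg=g$. It is bounded from $L_s$ to $\mathring W^1_s$ and from $\mathring W^1_s$ to $\mathring W^2_s$. We extend $\mathcal Bg$ by zero.

**Global estimates** [9, 12, 23]. Let $\Omega$ be a bounded $C^2$ domain, and let $f\in L_{s,l}$ on a finite time interval. The no-slip Stokes problem with force $f$ and zero initial data has a strong solution $(u,p)$, unique up to adding a function of time to $p$, and
$$\|\partial_tu\|_{s,l}+\|\nabla^2u\|_{s,l}+\|\nabla p\|_{s,l}\le C\|f\|_{s,l}. \tag{A.1}$$
The projection $\mathbb P$ is bounded on $L_s$. For $b=\mathbb Pb$, $s\le m<\infty$, $j=0,1,2$ and $t>0$,
$$\|\nabla^jS(t)b\|_m\le Ct^{-\frac j2-\frac32(\frac1s-\frac1m)}\|b\|_s. \tag{A.2}$$
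One may take $m=\infty$ when $j=0$, and the pressure gradient obeys the bound for $j=2$. As in [11], Marcinkiewicz interpolation of (A.2) with $m=5$ and $s$ near $3$ gives
$$\|S(\cdot)b\|_{5,5}\le C\|b\|_3. \tag{A.2′}$$
By scaling, these constants depend only on the exponents and on the *shape* of $\Omega$. That is, they are unchanged by rigid motions and dilations.

**Local estimate** [7, Theorem 1.1]. Let $\Omega$ be normalised and $\rho\le8$. Suppose that $u\in W^{1,0}_{s,l}(Q(\rho))$ and $p\in L_{s,l}(Q(\rho))$ solve the Stokes system with force $f\in L_{s,l}(Q(\rho))$, and that $u=0$ on $\partial\Omega\cap B(\rho)$. Then
$$\|(\partial_tu,\nabla^2u,\nabla p)\|_{L_{s,l}(Q(\rho/2))}\le C(s,l,\rho)\,\|(u,p,f)\|_{L_{s,l}(Q(\rho))}. \tag{A.3}$$
The boundary enters the constant only through the $C^{1,1}$ bound on $h$, which the normalisation fixes. The interior case is classical. For smoother boundaries and for earlier references, see [24].

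**Lemma A.1 (Splitting the pressure).** *Let $\Omega$ be a normalised bounded $C^2$ domain. Let $(u,p)$ be as in (A.3), with $\rho=1$, $(s,l)=(9/8,3/2)$ and $f=f_1+f_2$. Then $\nabla p=g_1+g_2$ in $Q(1/8)$, where*
$$\|g_1\|_{9/8,3/2}\le C\|f_1\|_{9/8,3/2},\qquad\|g_2\|_{2,3/2}\le C\big(\|f_2\|_{2,3/2}+\|(u,p,f_1)\|_{9/8,3/2}\big).$$
*The norms on the right are taken over $Q(1)$, and $C$ depends only on the shape of $\Omega$.*

*Proof.* Let $(z,\varpi)$ solve the Stokes problem in $\Omega\times]-1,0[$ with force $\mathbf 1_{Q(1)}f_1$, zero data, and $[\varpi]_{\Omega_1}=0$. Put $g_1=\nabla\varpi$, which is bounded by (A.1). Integration in time and Poincaré's inequality also give
$$\|(z,\varpi)\|_{L_{9/8,3/2}(Q(1))}\le C\|f_1\|_{9/8,3/2}.$$
The pair $(u-z,p-\varpi)$ solves the Stokes system in $Q(1)$ with force $f_2$. Apply (A.3) to it with $l=3/2$ and
$$(s,\rho)=(9/8,1),\quad(9/5,1/2),\quad(2,1/4)$$
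in turn. Between applications, use the embeddings $W^1_{9/8}\subset L_{9/5}$ and $W^1_{9/5}\subset L_2$. This bounds $g_2=\nabla(p-\varpi)$. ∎

## Appendix B. Regularity and uniqueness theorems

**Theorem B.1 ($\varepsilon$-regularity; [5], [20, Theorem 4.1], [8, Lemma 2.2]).** *There is an absolute constant $\varepsilon_*>0$ with the following property. Let $\Omega$ be normalised and $\rho\le1$. Let $(v,q)$ be a boundary suitable weak solution in $Q(\rho)$, vanishing on $\partial\Omega\cap B(\rho)$, which in the boundary case has the regularity in (2.2). If*
$$\frac1{\rho^2}\int_{Q(\rho)}|v|^3+|q-[q]_{\Omega_\rho}|^{3/2}<\varepsilon_*,$$
*then the origin is regular. For an interior cylinder with $\rho=1$, each $\nabla^jv$ is moreover continuous on $\overline{Q(1/2)}$ and bounded there by a constant depending only on $j$.*

**Theorem B.2 (Interior partial regularity; [5, 22]).** *For a suitable weak solution, the interior points near which $v$ is unbounded form a set of zero one-dimensional parabolic Hausdorff measure. Near every other interior point, each spatial derivative of $v$ is bounded.*

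**Theorem B.3 ([8, Theorems 5.1 and 4.1]).** *Suppose that $\omega$, $\nabla\omega$, $\nabla^2\omega$ and $\partial_t\omega$ are bounded in $U\times]t_1,t_0[$, and that (3.6) holds there.*

*(a) If $U$ is a half-space and $\omega(\cdot,t_0)=0$, then $\omega\equiv0$.*

*(b) If $U$ is a ball and $\omega=0$ in $U'\times]t_1,t_0[$ for a smaller concentric ball $U'$, then $\omega(\cdot,t_0)=0$ in $U$.*
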